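\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\MM}{\overline{\mathcal{M}}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\fGC}{\mathsf{fGC}}
\newcommand{\GK}{\mathsf{GK}}
\newcommand{\fX}{\mathsf{f}X}
\newcommand{\tX}{\widetilde X}
\newcommand{\se}{\mathsf{e}}
\newcommand{\ins}{\mathbin{\triangleright}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\val}{val}

\title[The weight 11 injection for moduli spaces of curves]{A short proof of the weight 11 injection\\ for moduli spaces of curves}
\author{Claude}
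\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Payne and Willwacher that embeds five symmetric powers of the weight 0 compactly supported cohomology of moduli spaces of curves in the weight 11 cohomology of $\M_g$. All five families are obtained by applying the same chain operators to explicit initial cocycles. They are detected by pairing with explicit cycles.
\end{abstract}

\maketitle

\section{Introduction}

The weight graded pieces of $H^\bullet_c(\M_g)$ are computed by complexes of stable graphs whose vertices carry cohomology classes on moduli spaces of stable curves. In weight 0 one obtains Kontsevich's graph complex $\GC_0$ \cite{CGP1}. No odd weight below 11 occurs \cite{BFP}, and the weight 11 part is a sum of copies of the rank two Hodge structure, or Galois representation, $\Delta := H^{11}(\MM_{1,11})$ \cite{CLP}. Payne and Willwacher found that products of weight 0 classes give rise to classes of weight 11. The purpose of this paper is to give a simpler proof of their theorem.

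\begin{thm}[{\cite[Theorem 1.1]{PW}}]\label{thm:main}
Grade $\Sym^r\big(\bigoplus_{h\geq 3} W_0H_c^\bullet(\M_h)\big)$ by total degree and total genus, and write $V^{r,k}_g$ for its piece of degree $k$ and genus $g$. For all $g \geq 2$ and all $k$, there is an injection
\[
\big( V^{10,k-21}_{g-1} \oplus V^{10,k-22}_{g-2} \oplus V^{9,k-22}_{g-3} \oplus V^{6,k-22}_{g-5} \oplus V^{3,k-22}_{g-7} \big) \otimes \Delta \hookrightarrow \gr_{11}H^k_c(\M_g).
\]
\end{thm}

Together with results in weights 0 and 2, this implies at least exponential growth of $\dim H^{2g+k}_c(\M_g)$ for all $0 \leq k \leq 53$ outside $\{1,4,7,20,51\}$ \cite[Corollary 1.2]{PW}. An analogous injection in weight 15 was later given by Canning, Larson, Payne, and Willwacher \cite[\S7]{CLPW}.

The proof in \cite[\S\S5--6 and Appendix A]{PW} uses two different constructions. The first two summands come from an $L_\infty$-trivialization of a secondary bracket on $\GC_0$ \cite{W17}, and the other three from a six-term formula whose differential is computed term by term. To see that the classes are nonzero, the associated graded of the weight 11 complex is compared with a hairy graph complex, using spectral sequences and two theorems of Turchin and Willwacher \cite{TW1,TW2}.

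The proof given here uses a single construction, and needs neither $L_\infty$-morphisms nor any result on hairy graph cohomology. Its only outside inputs are the descriptions of the weight spectral sequence, of its weight 0 row, and of $H^k(\MM_{g,n})$ for odd $k\leq 11$. These are also the starting point of \cite{PW}, and are stated in \S\ref{sec:prelim}.

We work with a complex $(\tX, D)$ of graphs with one special vertex, at which some half-edges are marked. After discarding graphs with tadpoles at the other vertices, the graphs with at most 10 marks compute the weight 11 cohomology. A graph $\gamma \in \GC_0$ acts on $\tX$ in two ways. The operator $\rho_\gamma$ is the commutator with $\gamma$ for the insertion of one graph into a vertex of another. The operator $\iota_\gamma$ attaches $\gamma$ to the special vertex by a marked edge, and moves any subset of the unmarked half-edges at the special vertex onto $\gamma$. Our main observation is that their sum is compatible with the differentials.

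\begin{prop}\label{prop:action}
The operators $A_\gamma := \rho_\gamma + \iota_\gamma$ on $\tX$ satisfy $[D, A_\gamma] = A_{\delta \gamma}$ for all $\gamma\in\GC_0$.
\end{prop}

Thus each cocycle of $\GC_0$ gives a chain operator that adds at most one mark. In \S\ref{sec:initial} we write down cocycles with $0$, $0$, $1$, $4$, and $7$ marks, modulo tadpoles. These leave room for $10$, $10$, $9$, $6$, and $3$ operators, which accounts for the five summands in Theorem~\ref{thm:main}. To prove independence, we note that edge contraction is a derivation for gluing graphs at the special vertex. Products of cycles are therefore cycles, and suitable products pair with our cocycles by a triangular matrix.

\begin{remark}
Several ingredients come from earlier work. The complex in \S\ref{sec:complex} and its relation to $\M_g$ are from \cite[\S3]{PW}; we include the short proof. The idea of producing cocycles by differentiating a corrected power of the tripod is from \cite[\S6]{PW}, though we need it only when no graph from $\GC_0$ is present. The operator $\rho_\gamma$ is modeled on the action of graph complexes on Kontsevich's operad of graphs \cite{W15}. The same insertion product underlies \cite{W17} and both constructions in \cite{PW}. The relations in Lemma~\ref{lem:relations} are patterned on Cartan's formulas for contractions and Lie derivatives. Finally, the weights $\val(v)-2$ in \S\ref{sec:cycles} are those of the transfer map of Chan, Galatius, and Payne \cite{CGP2}.
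\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Signs, graphs, and weight 0}
Vector spaces are over $\Q$. Symmetric powers and commutators follow the Koszul sign rule, and $|x|$ is the degree of $x$. For any complex $V$ we have $H(\Sym^r V) = \Sym^r H(V)$.

Graphs are finite and may have multiple edges and tadpoles, i.e., edges with both ends at one vertex. Isomorphisms are given by bijections on vertices and half-edges. The loop order is the first Betti number. In all complexes below, a generator carries an ordering, reordering multiplies it by the sign of the permutation, and isomorphic generators are identified. In particular, a generator with an odd automorphism is zero.

The complex $\GC_0$ is spanned by connected graphs with ordered edges, no tadpoles, and all valences at least 3. The degree is the number of edges. The differential $\delta$ sums over the splittings of vertices. A \emph{splitting} of $v$ is an unordered partition of its half-edges into two sets of size at least 2; these become two vertices joined by a new edge, which is placed first. The part $\GC_0^{(h)}$ of loop order $h$ is finite dimensional, and is zero for $h \leq 2$. By \cite[Theorems 1.2 and 1.3]{CGP1} and duality,
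\begin{equation}\label{eq:CGP}
W_0H^k_c(\M_h) \cong H^k(\GC_0^{(h)}) \qquad \text{for } h \geq 2.
\end{equation}

\subsection{The Getzler--Kapranov complex}
Let $\GK^w_g$ be spanned by stable graphs of genus $g$ with ordered edges, decorated by a class in $H^w(\prod_v \MM_{g_v,n_v})$. The degree is $w$ plus the number of edges. The differential adds an edge in first position and pulls back the decoration. It is half the sum over all ways of either dividing a vertex into an ordered pair of stable vertices, or lowering the genus of a vertex by one and attaching a tadpole. This complex is a row of the weight spectral sequence for $\M_g \subset \MM_g$, and
\begin{equation}\label{eq:GK}
\gr_w H^k_c(\M_g) \cong H^k(\GK^w_g).
\end{equation}
See \cite{Deligne,GK} and \cite[\S2]{PW2}.

\subsection{The decorations in weight 11}
For a finite set $H$, let $\Lambda^\bullet H$ be the exterior algebra generated by $H$, and let $d$ be the odd derivation that sends each generator to $1$. It commutes with the maps induced by maps of sets. If $H \neq \emptyset$ then $d$ is exact, since multiplication by a generator is a contracting homotopy.

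\begin{thm}[\cite{BFP,CLP}]\label{thm:input}
The group $H^k(\MM_{g,n})$ vanishes for odd $k \leq 9$, and for $k = 11$ unless $g = 1$. There are isomorphisms
\[
H^{11}(\MM_{1,H}) \cong d(\Lambda^{11} H) \otimes \Delta,
\]
equivariant for bijections of $H$. Under these, pullback to the boundary divisor where the points of $B \subset H$ lie on a rational tail is induced by the map $H \to H/B$ that collapses $B$ to a point.
\end{thm}

The vanishing statements are \cite[Theorem 1.1]{BFP} and \cite[Theorem 1.1]{CLP}. The isomorphism matches $d(a_1 \wedge \cdots \wedge a_{11}) \otimes \xi$ with the pullback of $\xi$ under the map that remembers $a_1, \dots, a_{11}$. The assertions about it are proved in \cite[\S2]{CLP} for $H^{11,0}$, where $d(\Lambda^{11}H)$ appears as a hook Specht module. They follow for $H^{0,11}$ by conjugation, and hence hold over $\Q$.

\section{A graph complex for weight 11}\label{sec:complex}

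\subsection{Marked graphs}
A \emph{marked graph} is a graph with a special vertex $0$, a set of marked half-edges at $0$, and an ordering of the set consisting of all edges and all marks. The other vertices are called \emph{ordinary}. The degree is the number of edges minus the number of marks. If $H$ is the set of half-edges at $0$, we regard the marks as a monomial in $\Lambda^\bullet H$.

\begin{definition}
Let $\fX$ be the span of all marked graphs. Let $\tX \subset \fX$ be the span of the connected ones whose ordinary vertices have valence at least 3. Let $I \subset \tX$ be the span of those with a tadpole at an ordinary vertex, and set $X := \tX / I$.
\end{definition}

The differential on $\tX$ is $D = \delta + d$. The operator $d$ sums over the marks, moving each to the front of the ordering and erasing it. The operator $\delta$ sums over splittings of vertices, with the new edge placed first. Ordinary vertices are split as in $\GC_0$. A splitting of the special vertex is given by a subset $B \subset H$ with $|B| \geq 2$. The half-edges in $B$ move to a new ordinary vertex joined to $0$, and the marks are pushed forward along $H \to H/B$. So a single mark in $B$ passes to the new edge, and the term is zero if $B$ contains two or more marks.

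Two successive splittings can be performed in either order, with opposite signs, so $\delta^2 = 0$. Also $d^2 = 0$, and $d\delta + \delta d = 0$ because $d$ commutes with pushforward. The subspace $I$ is a subcomplex, because a splitting that separates the ends of a tadpole at an ordinary vertex creates an unmarked double edge, and hence gives zero.

Let $X_p \subset X$ be the span of the graphs with exactly $p$ marks, and let $X_{\leq p} = X_0\oplus\dots\oplus X_p$, which is a subcomplex. A superscript $(h)$ denotes the part of loop order $h$.

\subsection{Comparison with the Getzler--Kapranov complex}

\begin{prop}[{\cite[\S3]{PW}}]\label{prop:model}
For $g \geq 2$, we have $\gr_{11}H^k_c(\M_g) \cong H^{k-21}\big(X_{\leq 10}^{(g-1)}, D\big) \otimes \Delta$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:input} and the K\"unneth formula, $\GK^{11}_g$ is spanned by graphs with one special vertex of genus 1, decorated by $d(\Lambda^{11}H) \otimes \Delta$, and with trivial decorations at the other, ordinary, vertices. The graphs in which some ordinary vertex has positive genus or a tadpole span a subcomplex $J$.

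We claim that $J$ is acyclic. Filter it by the number of vertices. The associated graded differential trades one unit of genus at an ordinary vertex $v$ for a tadpole, and so preserves the sum $b_v$ of the genus and the number of tadpoles at $v$. Two tadpoles at $v$ give an odd automorphism. The associated graded is therefore a sum of finite group coinvariants of tensor products over the vertices, in which each ordinary $v$ with $b_v > 0$ contributes a factor $\Q \xrightarrow{\sim} \Q$, spanned by the states with zero and one tadpole. This proves the claim.

The graphs that remain have loop order $g - 1 > 0$, so $H \neq \emptyset$ and $(\Lambda^\bullet H, d)$ is exact. Since taking coinvariants is exact, we have an exact sequence
\[
0 \to Z \to X_{10}^{(g-1)} \xrightarrow{d} X_9^{(g-1)} \xrightarrow{d} \cdots \xrightarrow{d} X_0^{(g-1)} \to 0,
\]
where $Z$ is spanned by graphs decorated by $d(\Lambda^{11}H)$. Hence $(Z,\delta) \to (X^{(g-1)}_{\leq 10}, D)$ is a quasi-isomorphism. By Theorem~\ref{thm:input}, $\GK_g^{11}/J$ is $(Z,\delta) \otimes \Delta$ up to a shift: a graph with $N$ edges has degree $N + 11$ in the former and $N - 10$ in the latter. Now apply \eqref{eq:GK}.
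\end{proof}

\section{Operators from the Kontsevich graph complex}\label{sec:action}

In this section we prove Proposition~\ref{prop:action}. We compute in $\fX$, where there are no valence conditions and all signs come from a graded commutative algebra.

\subsection{Graphs as polynomials}
Label the ordinary vertices of a marked graph. Write $e_{uv} = e_{vu}$ for an unmarked edge between $u$ and $v$. Write $\omega_v$ for an edge from $0$ to $v$ whose first half is marked, with the mark immediately before the edge in the ordering. Here $u$ and $v$ may coincide, and may be $0$. A graph is zero if it has two parallel unmarked edges or a tadpole with two marks. Any other graph is, up to sign, a monomial in the free graded commutative algebra on the symbols $e_{uv}$ of degree 1 and $\omega_v$ of degree 0.

Thus $\fX$ is the sum of these algebras over finite sets of ordinary vertices, modulo relabeling. In the same way, polynomials in the $e_{uv}$ on nonempty vertex sets without a special vertex form a space $\fGC \supset \GC_0$. Different graphs in one formula are given disjoint sets of ordinary vertices. In particular, the product of two marked graphs is formed by gluing their special vertices.

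For sets of vertices $T$ and $U$, put $e_{TU} = \sum_{t \in T, u \in U} e_{tu}$ and $\omega_T = \sum_{t \in T} \omega_t$. We write unions of vertex sets by juxtaposition. Let $x \mapsto x|_{v \to T}$ be the algebra map that substitutes $T$ for the index $v$. It reconnects the unmarked half-edges at $v$ to vertices of $T$ in all possible ways. Let $d_u$ be the odd derivation with $d_u \omega_v = e_{uv}$ that kills all unmarked edges. Then $d = d_0$.

\subsection{Insertion operators}
Let $x$ and $y$ be graphs, at most one of which has a special vertex. Write $V(x)$ for the set of all vertices of $x$, including $0$ if present. Define
\[
x \ins y := \sum_{v \in V(y) \smallsetminus 0} x \cdot y|_{v \to V(x)}, \qquad [x,y] := x \ins y - (-1)^{|x||y|}\, y \ins x.
\]
For a graph $\gamma \in \fGC$ with vertex set $T$, define operators of degree $|\gamma|$ on $\fX$ by
\begin{align}
\rho_\gamma x &:= [\gamma, x] = \gamma \ins x - \sum_{t \in T} \gamma|_{t \to V(x)} \cdot x, \label{eq:rho}\\
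\iota_\gamma x &:= \omega_T\, \gamma \cdot x|_{0 \to 0T}, \label{eq:iota}
\end{align}
and extend linearly in $\gamma$. Let $\bullet\in\fGC$ be the graph with one vertex $n$ and no edges, and set $L := [d, \iota_\bullet]$. We have $(dx)|_{0 \to 0n} = (d_0 + d_n)(x|_{0 \to 0n})$, as one checks on generators, and so
\begin{equation}\label{eq:L}
Lx = (e_{0n} - \omega_n d_n)(x|_{0 \to 0n}).
\end{equation}

\begin{lemma}\label{lem:relations}
Let $\gamma, \mu \in \fGC$ be graphs with vertex sets $T$ and $U$, and let $n$ be a new vertex. Then
\[
\text{\rm (a)}\ [\rho_\gamma, \rho_\mu] = \rho_{[\gamma,\mu]}, \quad
\text{\rm (b)}\ [d, \rho_\gamma] = 0, \quad
\text{\rm (c)}\ [\rho_\gamma, \iota_\mu] = \iota_{\gamma \ins \mu}, \quad
\text{\rm (d)}\ [L, \iota_\gamma] = -\iota_{e_{nT}\gamma}.
\]
\end{lemma}

\begin{proof}
(a) Suppose at most one of $x,y,z$ has a special vertex. Then $x \ins (y \ins z) - (x \ins y) \ins z$ is the sum over all insertions of $x$ and $y$ at two distinct ordinary vertices of $z$, which is graded symmetric in $x$ and $y$. This is the pre-Lie identity, and it implies the Jacobi identity (a).

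(b) The derivation $d$ kills $\gamma$ and $\gamma|_{t \to V(x)}$, and commutes with substitution for an ordinary vertex.

(c) The second term of \eqref{eq:rho} graded commutes with $\iota_\mu$, because the substitution $0 \to 0U$ takes $\gamma|_{t \to V(x)}$ to $\gamma|_{t \to V(x)U}$. In $\gamma \ins \iota_\mu x$, the insertions at ordinary vertices of $x$ give $(-1)^{|\gamma||\mu|}\iota_\mu(\gamma \ins x)$, and the insertions at vertices of $\mu$ give $\iota_{\gamma \ins \mu} x$.

(d) Put $x' = x|_{0 \to 0nT}$. Since $d_n$ commutes with the substitution $0\to 0T$, and $d_n \omega_T = e_{nT}$, formula \eqref{eq:L} gives
\begin{align*}
L \iota_\gamma x &= (-1)^{|\gamma|}\, \omega_T \gamma\, (e_{0n} - \omega_n d_n) x' - \omega_n e_{nT} \gamma\, x', \\
\iota_\gamma L x &= \omega_T \gamma\, (e_{0n} + e_{nT} - \omega_n d_n) x'.
\end{align*}
Hence $[L, \iota_\gamma] x = -(\omega_n + \omega_T)\, e_{nT} \gamma\, x' = -\iota_{e_{nT}\gamma}\, x$.
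\end{proof}

Next we express vertex splitting through these operators. Let $\se := \frac12 e_{12} \in \fGC$, on the vertex set $\{1,2\}$.

\begin{lemma}\label{lem:delta}
On $\tX$ we have $\delta = \rho_\se + L$. For a graph $\gamma \in \GC_0$ with vertex set $T$, we have $\delta \gamma = [\se, \gamma] = \se \ins \gamma - e_{nT}\gamma$.
\end{lemma}

\begin{proof}
The expression $\se \ins x$ is the sum over all splittings of ordinary vertices, with no condition on the sizes of the two parts. Likewise \eqref{eq:L} is the sum over all splittings of the special vertex, with no condition on $|B|$. Its two terms correspond to the subsets $B$ with no mark and with one mark; the minus sign comes from moving the mark in front of the new edge.

It remains to cancel the terms with a new ordinary vertex $n$ of valence 1 or 2. Those of valence 1 add up to $e_{nV(x)}\, x$, which is cancelled by the second term of \eqref{eq:rho} for $\gamma=\se$. Those of valence 2 subdivide an edge, and each edge is subdivided once from each end. For an edge $e_{uv}$ the two contributions are $e_{un}e_{nv} + e_{vn}e_{un} = 0$. For an edge $\omega_v$ they are $e_{vn}\omega_n - \omega_n e_{nv} = 0$. The same argument applies to $\GC_0$.
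\end{proof}

\subsection{Proof of Proposition \ref{prop:action}}
Let $\gamma \in \GC_0$. Since $\gamma$ is connected with all valences at least 3, the operators $\rho_\gamma$ and $\iota_\gamma$ preserve $\tX$. We may therefore use $D = \rho_\se + L + d$. By parts (b) and (c) of Lemma~\ref{lem:relations}, and since $\gamma \ins \bullet = \gamma$,
\[
[L, \rho_\gamma] = [d, [\iota_\bullet, \rho_\gamma]] = -[d, \iota_\gamma].
\]
Lemmas~\ref{lem:relations} and \ref{lem:delta} now give
\[
[D, \rho_\gamma] = \rho_{\delta\gamma} - [d, \iota_\gamma], \qquad
[D, \iota_\gamma] = \iota_{\se \ins \gamma} - \iota_{e_{nT}\gamma} + [d, \iota_\gamma] = \iota_{\delta \gamma} + [d, \iota_\gamma].
\]
Adding these proves the proposition. \hfill\qed

\section{The injection}\label{sec:injection}

Let $1$ be the marked graph that consists of the special vertex alone. Let $\alpha = e_{00}$ and $\beta = \omega_0$ be the unmarked and marked tadpoles at the special vertex, and let $\tau = \omega_1^3$ be the tripod, which has one ordinary vertex and three marked edges. Let $M$ be the set of graphs in the following table.
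\[
\begin{array}{l|ccc}
m & 1 & \alpha & \alpha\beta\tau^j \ \ (j \geq 0) \\ \hline
\text{number of marks } p(m) & 0 & 0 & 3j+1 \\
\text{degree} & 0 & 1 & 1 \\
\text{loop order} & 0 & 1 & 2j+2
\end{array}
\]
The number 10 plays no role in the argument, so we treat all truncations of $X$ together.

\begin{thm}\label{thm:general}
For each $p \geq 0$ there is a map of complexes
\[
\Theta \colon \bigoplus_{m \in M,\ p(m) \leq p} \Sym^{p - p(m)}(\GC_0) \otimes \Q m \longrightarrow (X_{\leq p}, D)
\]
that preserves degree and loop order, and is injective on cohomology. Here $\Q m$ has zero differential.
\end{thm}

We keep track of leading terms by the following statistic. The \emph{level} $\ell(x)$ of a marked graph $x$ is $0$ if $x$ does not contain $\alpha$, and otherwise is the number of tadpoles at the special vertex. The three columns of the table have levels 0, 1, and 2.

\subsection{The initial cocycles}\label{sec:initial}

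\begin{lemma}\label{lem:initial}
For each $m \in M$ there is a $D$-cocycle $s_m = m + s_m' + s_m'' \in \tX$, of the same degree and loop order as $m$, such that
\begin{itemize}
\item $s_m'$ has $p(m)$ marks, while $s_m''$ has $p(m)+1$ marks and lies in $I$;
\item all graphs in $s_m'$ and $s_m''$ have level less than $\ell(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $s_1 = 1$ and $s_\alpha = D\beta = \alpha - \omega_1 e_{11}$. For $m = \alpha\beta\tau^j$ we use the graphs
\[
\theta = e_{01}\omega_1^2, \qquad \sigma_k = \omega_1^k, \qquad \eta_k = e_{12}\,\omega_1^2\,\omega_2^{k-2} \qquad (k = 4, 5).
\]
We have $d\tau = 3\theta$, $\delta \sigma_4 = 3\eta_4$, and $\delta\sigma_5 = 10\eta_5$. The splittings of the special vertex are the terms of \eqref{eq:L} in which $n$ has valence at least 3. Reading these off gives, modulo $I$,
\begin{align*}
\delta(\beta^2\tau^j) &\equiv (1-2)\,\theta\tau^j - 6j\,\beta\eta_4\tau^{j-1} - 3j\,\eta_5\tau^{j-1}, \\
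\delta(\beta\sigma_4\tau^{j-1}) &\equiv 3\,\beta\eta_4\tau^{j-1} - 4\,\eta_5\tau^{j-1} - 3(j-1)\,\sigma_4\eta_4\tau^{j-2}, \\
\delta(\sigma_4^2\tau^{j-2}) &\equiv 6\,\sigma_4\eta_4\tau^{j-2}, \\
\delta(\sigma_5\tau^{j-1}) &\equiv 10\,\eta_5\tau^{j-1}.
\end{align*}
Therefore $\delta y \equiv -\theta\tau^j$, where
\[
y := \beta^2\tau^j + 2j\,\beta\sigma_4\tau^{j-1} + j(j-1)\,\sigma_4^2\tau^{j-2} + \tfrac{11}{10}\,j\,\sigma_5\tau^{j-1}.
\]
Negative powers of $\tau$ occur in $y$ only with coefficient zero. Since $\delta (\tau^{j+1}) = 0$, we may set
\[
s_m := \tfrac12\, D\Big(y + \frac{\tau^{j+1}}{3j+3}\Big) = \tfrac12\, dy + \tfrac12\big(\delta y + \theta\tau^j\big).
\]
The second summand lies in $I$, has $3j+2$ marks, and does not contain $\alpha$. The first has $3j+1$ marks, and its terms containing $\alpha$ are $m + j\,\alpha\sigma_4\tau^{j-1}$, of levels 2 and 1.
\end{proof}

\subsection{Definition of the map $\Theta$}
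For $r = p - p(m)$, define
\[
\Theta(\gamma_1 \cdots \gamma_r \otimes m) := \frac{1}{r!} \sum_{\pi \in \bS_r} \pm\, A_{\gamma_{\pi(1)}} \cdots A_{\gamma_{\pi(r)}}\, s_m \mod I,
\]
where $\pm$ is the Koszul sign. The operators are applied in $\tX$, and only the result is reduced modulo $I$. By Proposition~\ref{prop:action} and Lemma~\ref{lem:initial}, $\Theta$ is a map of complexes to $X$. It preserves degree and loop order, since $A_\gamma$ raises these by the degree and loop order of $\gamma$. For $\gamma$ with vertex set $T$, write $\gamma^\omega := \omega_T \gamma$.

\begin{lemma}\label{lem:leading}
The element $\Theta(\gamma_1 \cdots \gamma_r \otimes m)$ lies in $X_{\leq p}$. Its component in $X_p$ is
\[
\gamma_1^\omega \cdots \gamma_r^\omega\, m + \big(\text{graphs of level less than } \ell(m)\big).
\]
\end{lemma}

\begin{proof}
The operator $\rho_\gamma$ preserves the number of marks, and $\iota_\gamma$ raises it by one. So terms with more than $p$ marks arise only from applying $r$ operators $\iota$ to $s_m''$. These terms lie in $I$, since $\iota_\gamma$ leaves tadpoles at ordinary vertices in place.

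Neither operator creates a tadpole at the special vertex or changes the marking on one that remains there, so neither raises the level. Hence $s_m'$ and $s_m''$ contribute only graphs of level less than $\ell(m)$. The contribution of $m$ to $X_p$ comes from applying $r$ operators $\iota$. Every unmarked half-edge at the special vertex of $m$ belongs to $\alpha$ or $\beta$, and moving any of them lowers the level. The terms in which none is moved add up to $\gamma_1^\omega \cdots \gamma_r^\omega\, m$.
\end{proof}

\subsection{Dual cycles}\label{sec:cycles}
For graphs $x$ and $y$, both in $X$ or both in $\GC_0$, let $\langle x, y\rangle$ be the number of isomorphisms $x \to y$, counted with their signs. This defines nondegenerate pairings on $X$ and $\GC_0$.

Let $\partial y$ be the sum of the contractions of the edges $f$ of $y$ that are not tadpoles. To contract $f$, one moves it to the front of the ordering and deletes it. If $f$ is marked, one also sums over all ways of passing its mark to one of the other half-edges at its ordinary endpoint. Then
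\[
\langle \delta x, y \rangle = \langle x, \partial y \rangle,
\]
since both sides are the signed count of isomorphisms from $x$ to such contractions of $y$.

Each edge of a product belongs to one factor, so $\partial$ is a derivation of $X$. Clearly $\partial \alpha = \partial \beta = 0$. Also $\partial \tau = 0$, because contracting an edge of $\tau$ produces a tadpole with two marks. Thus $\partial m = 0$ for all $m \in M$.

We also need cycles dual to the elements $\gamma^\omega$. Let $c \in \GC_0$ be a graph, and let $a$ be the half-edge at $u$ of an edge $e_{uv}$. Let $c_a \in X_1$ be obtained from $c$ by replacing the factor $e_{uv}$ with $\omega_u e_{0v}$, so that the special vertex subdivides this edge. Summing over the vertices and half-edges of $c$, define
\[
\phi(c) := \sum_v (\val(v) - 2)\, \omega_v c - \sum_a c_a \ \in X_1.
\]

\begin{lemma}\label{lem:phi}
We have $\partial \phi = \phi \partial$. If $c$ has loop order $h$, then $\langle \gamma^\omega, \phi(c) \rangle = (2h-2) \langle \gamma, c \rangle$.
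\end{lemma}

\begin{proof}
The weight $\val(v) - 2$ is additive when two vertices are merged by a contraction. Hence the contractions in $\phi(c)$ of the edges that do not meet $0$ add up to $\phi(\partial c)$. We show that the other contractions cancel.

For a half-edge $a$ at $u$, let $[a]$ be the graph $c$ with $u$ made special and $a$ marked, the mark being first in the ordering. Let $[u]$ be the sum of the $[a]$ over all half-edges at $u$. Contracting the marked edge of $\omega_u c$ gives $-[u]$. In $c_a$, contracting $\omega_u$ gives $-([u] - [a])$, and contracting $e_{0v}$ gives $[a']$, where $a'$ is the half-edge opposite to $a$. The total contribution to $\partial \phi(c)$ is therefore
\[
-\sum_u (\val(u) - 2)[u] + \sum_u \val(u) [u] - \sum_a \big([a] + [a']\big) = 0.
\]
For the second statement, $\langle \gamma^\omega, c_a \rangle = 0$ and $\langle \gamma^\omega, \omega_v c \rangle = \langle \gamma, c \rangle$ for all $a$ and $v$, while $\sum_v (\val(v) - 2) = 2h - 2$.
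\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
It remains to prove injectivity on cohomology. Choose cocycles $\gamma_i$, homogeneous in degree and loop order, that represent a basis of $H(\GC_0)$. Choose homogeneous $\partial$-cycles $c_i$ that represent the dual basis. By Lemma~\ref{lem:phi}, $\langle \gamma_i^\omega, \phi(c_k) \rangle$ is positive for $i = k$ and zero otherwise.

The cohomology of the source of $\Theta$ has a basis indexed by pairs $(K, m)$, where $K = \{k_1, \dots, k_r\}$ is a multiset of size $r = p - p(m)$ in which no index of odd degree is repeated. Put
\[
x_{K,m} := \Theta(\gamma_{k_1} \cdots \gamma_{k_r} \otimes m), \qquad z_{K,m} := \phi(c_{k_1}) \cdots \phi(c_{k_r})\, m.
\]
All graphs in $z_{K,m}$ have $p$ marks and level $\ell(m)$. Moreover $\partial z_{K,m} = 0$, since $\partial$ is a derivation that kills each factor. It follows that $\langle -, z_{K,m} \rangle$ vanishes on the coboundaries of $X_{\leq p}$. Indeed, for $x\in X_{\leq p}$ the element $dx$ has fewer than $p$ marks, and $\langle \delta x, z_{K,m} \rangle = \langle x, \partial z_{K,m} \rangle = 0$.

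Suppose $\ell(m') \geq \ell(m)$. By Lemma~\ref{lem:leading},
\begin{equation}\label{eq:pairing}
\langle x_{K,m}, z_{K',m'} \rangle = \langle \gamma_{k_1}^\omega \cdots \gamma_{k_r}^\omega\, m,\ z_{K',m'} \rangle.
\end{equation}
On the right, the first argument has no unmarked edge from $0$ to an ordinary vertex, so we may drop the terms $c_a$ from each $\phi(c)$. Expand $m$ and $m'$ as products of $\alpha$, $\beta$, and $\tau$. Each factor in either argument is then a combination of graphs that stay connected when the point $0$ is removed. An isomorphism between two products of such graphs matches up their factors. So \eqref{eq:pairing} is the sum, over bijections between the factors, of the products of their pairings, with Koszul signs.

The graphs $\alpha$, $\beta$, and $\tau$ pair positively with themselves. They are orthogonal to each other and to all graphs $\omega_v c$ with $c \in \GC_0$. Hence \eqref{eq:pairing} is zero unless $(K', m') = (K, m)$. In that case it is positive, since the contributing bijections permute only equal factors of even degree.

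When the pairs $(K,m)$ are ordered by level, the matrix $\langle x_{K,m}, z_{K',m'} \rangle$ is thus triangular with nonzero diagonal. The classes of the $x_{K,m}$ are therefore linearly independent in $H(X_{\leq p})$. \hfill\qed

\subsection{Proof of Theorem \ref{thm:main}}
Apply Theorem~\ref{thm:general} with $p = 10$, in degree $k - 21$ and loop order $g - 1$. By \eqref{eq:CGP} and the table above, the summands with $m = 1$, $\alpha$, $\alpha\beta$, $\alpha\beta\tau$, and $\alpha\beta\tau^2$ have cohomology
\[
V^{10,k-21}_{g-1}, \qquad V^{10,k-22}_{g-2}, \qquad V^{9,k-22}_{g-3}, \qquad V^{6,k-22}_{g-5}, \qquad V^{3,k-22}_{g-7},
\]
respectively. Their direct sum therefore injects into $H^{k-21}\big(X_{\leq 10}^{(g-1)}\big)$. Tensoring with $\Delta$ and applying Proposition~\ref{prop:model} completes the proof. \hfill\qed

\begin{remark}
For $p = 10$ there is one further summand, $m = \alpha\beta\tau^3$. It gives the copy of $\Delta$ in $\gr_{11}H^{22}_c(\M_9)$ that was found by a separate computation in \cite[\S4]{PW}. For $p = 14$, the source of $\Theta$ consists of the symmetric powers of orders $14, 14, 13, 10, 7, 4, 1$ that appear in weight 15 in \cite[\S7]{CLPW}.
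\end{remark}

\end{document}
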